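\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newenvironment{conditions}[1]{\begin{enumerate}[label=\textup{(#1\arabic*)}, itemsep=1pt, topsep=1.5mm, leftmargin=*]}{\end{enumerate}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\let\leq\leqslant
\let\geq\geqslant
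\let\setminus\smallsetminus

\title[Coloring rectangle overlap graphs with $\omega^{O(1)}\log\log n$ colors]{\boldmath Coloring rectangle overlap graphs with~$\omega^{O(1)}\log\log n$~colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk, Pawlik and Walczak proved that triangle-free overlap graphs of $n$ axis-parallel rectangles have chromatic number $O(\log\log n)$, and they asked what happens when larger cliques are allowed.
We show that $O(k^4\log^3k\cdot\log\log n)$ colors suffice when the clique number is at most $k$, and that $\Omega(k^2\log\log n)$ colors can be necessary when $n$ is large in terms of $k$.
The implied constants are absolute.
The upper bound rests on a decomposition lemma that refers only to intersections and inclusions of sets.
The same lemma shows that intersection graphs of $n$ circles or pseudo-circles with bounded clique number have chromatic number $O(\log\log n)$, which is best possible.
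\end{abstract}

\maketitle

\section{Introduction}

We write $\chi(G)$ for the \emph{chromatic number} of a graph $G$, the least number of independent sets covering its vertices, and $\omega(G)$ for its \emph{clique number}, the largest number of pairwise adjacent vertices.
A class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded in terms of $\omega$ throughout the class.
Two sets \emph{overlap} if they intersect and neither is a subset of the other.
A finite family of sets is the vertex set of two graphs: its \emph{intersection graph}, whose edges are the intersecting pairs, and its \emph{overlap graph}, whose edges are the overlapping pairs.

Intersection graphs of axis-parallel rectangles are $\chi$-bounded.
Asplund and Gr\"unbaum \cite{AG60} colored them with $O(\omega^2)$ colors, and Chalermsook and Walczak \cite{CW21} with $O(\omega\log\omega)$ colors.
For overlap graphs of intervals, Gy\'arf\'as \cite{Gya85} obtained a bound exponential in $\omega$.
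The first polynomial bound came much later, in the work of Davies and McCarty \cite{DM21}, and Davies \cite{Dav22} then reached the optimal order $\omega\log\omega$.

Overlap graphs of axis-parallel rectangles, which are the same as intersection graphs of their boundaries (\emph{frames}), are not $\chi$-bounded.
Pawlik et al.\ \cite{PKK+13} showed that they include the graphs of Burling \cite{Bur65}, which have no triangles and need $\Theta(\log\log n)$ colors on $n$ vertices.
Krawczyk, Pawlik and Walczak \cite{KPW15} proved the matching upper bound for triangle-free rectangle overlap graphs and asked for the maximum chromatic number when a larger clique is excluded \cite[Problem~3]{KPW15}.
For clique number at most $k$, Krawczyk and Walczak \cite{KW17} proved the bound $O_k((\log\log n)^{k-1})$, where the subscript means that the constant depends on $k$.
They obtained $O_k(\log\log n)$ under the additional assumption that no rectangle lies in two overlapping ones, and they conjectured that this assumption is not needed.
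Related later results are the $O(\log\log n)$ bound for triangle-free intersection graphs of L-shapes \cite{Wal20} and the theorem that string graphs of large chromatic number contain large cliques or large Burling graphs \cite{ABD+26}.

We prove a bound that is linear in $\log\log n$ and, at the same time, polynomial in the clique number.
Throughout the paper, $k\geq 2$, $n\geq 4$, logarithms are binary, and asymptotic notation without a subscript hides only absolute constants.

\begin{theorem}
\label{thm:upper}
Every overlap graph of\/ $n$ axis-parallel rectangles with clique number at most\/ $k$ can be properly colored with\/ $O(k^4\log^3k\cdot\log\log n)$ colors.
\end{theorem}

The bounds for intervals and for rectangle intersection graphs might suggest that the coefficient of $\log\log n$ should be nearly linear in $k$.
It is in fact at least quadratic.

\begin{theorem}
\label{thm:lower}
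There is an absolute constant\/ $C$ such that whenever\/ $k\geq 4$ and\/ $\log\log n\geq Ck\log k$, some overlap graph of\/ $n$ axis-parallel rectangles has clique number at most\/ $k$ and chromatic number\/ $\Omega(k^2\log\log n)$.
\end{theorem}

Thus, for large $n$, the answer to the problem from \cite{KPW15} is $k^{\Theta(1)}\log\log n$.
We do not determine the exponent of $k$, which remains between $2$ and $4$.

The method is not confined to rectangles.
A family of \emph{pseudo-circles} consists of simple closed curves in the plane such that any two are disjoint or cross at exactly two points, and no three have a common point.
The closed regions that they bound are \emph{pseudo-discs}.

\begin{theorem}
\label{thm:circles}
Every intersection graph of\/ $n$ pseudo-circles with clique number at most\/ $k$ can be properly colored with\/ $O_k(\log\log n)$ colors.
\end{theorem}

This is tight for every fixed $k$, because the construction in \cite{PKK+13} can be carried out with circles.

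The proof in \cite{KPW15} begins by splitting the rectangles into families in which all overlaps have the same direction.
It uses iterated breadth-first search, and the resulting bound on the number of families is at least exponential in $k$.
We avoid this step altogether.
Instead, we assign to each rectangle one of $O(\log n)$ times, so that the older rectangles meeting it form $O(k)$ chains under inclusion.
We then classify each rectangle by the smallest time scale at which its older neighbors fall into few groups.
There are $O(\log\log n)$ scales, and each of them needs only polynomially many colors.

\section{Overview}
\label{sec:overview}

All families are finite and consist of distinct non-empty sets.
The symbols $\chi(\cF)$ and $\omega(\cF)$, as well as cliques and components of a family $\cF$, refer to its overlap graph.
Chains and antichains refer to inclusion, and the \emph{width} of a family is the maximum size of an antichain in it.
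By Dilworth's theorem, a family of width $d$ is a union of $d$ chains, so its chromatic number is at most $d$.
If $\omega(\cF)\leq k$, then no point lies in more than $k$ members of an antichain in $\cF$.

Rectangles are closed and axis-parallel.
The projections of a rectangle $R$ on the two axes are denoted by $x(R)=[\ell(R),r(R)]$ and $y(R)$.
We assume that no two sides of rectangles in a family are collinear.
To achieve this without changing the overlap graph, enlarge the rectangles by small distinct margins that increase with the area.
If $x(S)\subsetneq x(R)$ and $y(R)\subsetneq y(S)$, then $R$ \emph{crosses $S$ horizontally} and $S$ \emph{crosses $R$ vertically}.
When two rectangles intersect without crossing, one of them contains a corner of the other.

Our first step is a reduction to families with two properties, both inherited by subfamilies.
A family of rectangles is \emph{pinned} if we can choose a point in each rectangle, its \emph{pin}, so that of any two crossing rectangles, one contains the pin of the other.

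To define the second property, let $V$ be a vertical line, and let $R_0,\ldots,R_w$ be rectangles meeting $V$ with $y(R_0)\supsetneq\cdots\supsetneq y(R_w)$.
They form a \emph{left fan} on $V$ if $\ell(R_0)>\cdots>\ell(R_w)$ and a \emph{right fan} on $V$ if $r(R_0)<\cdots<r(R_w)$.
Such a fan \emph{starts} at $R_0$ and has \emph{length} $w$.
Every fan is a clique.
A rectangle $R$ is \emph{horizontally $w$-deep} in $\cF$ if, for some vertical line $V$, the family $\cF$ contains both a left fan and a right fan on $V$ that start at $R$ and have length $w$.
Exchanging the axes gives the definition of \emph{vertically $w$-deep}, and \emph{$w$-deep} means either of the two.
A family $\cF$ is \emph{$w$-shallow} if none of its members is $w$-deep in $\cF$.

\begin{lemma}
\label{lem:reduction}
Every family of rectangles\/ $\cF$ with\/ $\omega(\cF)\leq k$ can be partitioned into pinned subfamilies, each labeled with a power of two\/ $w\in[1,k]$, so that the subfamilies with label\/ $w$ are\/ $2w$-shallow and there are\/ $O(k/w)$ of them.
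\end{lemma}

The next step replaces geometry by a condition resembling degeneracy.
For a positive integer $d$, a family of sets is \emph{$d$-narrow} if every non-empty subfamily $\cG$ of it has a member $F$ such that the sets in $\cG$ meeting $F$ form a family of width at most $d$.

\begin{lemma}
\label{lem:narrow}
If\/ $\cF$ is a pinned family of rectangles or a family of pseudo-discs, and\/ $\omega(\cF)\leq k$, then\/ $\cF$ is\/ $O(k)$-narrow.
\end{lemma}

A family $\cC$ is \emph{dominated} by a family $\cP$ if every set in $\cC$ overlaps some set in $\cP$.
The following lemma is our main tool.

\begin{lemma}
\label{lem:decomposition}
Every\/ $d$-narrow family\/ $\cF$ of at most\/ $n$ sets can be partitioned into\/ $O(d\log\log n)$ subfamilies so that each component of each subfamily has width\/ $O(d)$ or is dominated by\/ $O(d^3)$ members of\/ $\cF$.
\end{lemma}

For rectangles, the dominated components are colored as follows.

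\begin{lemma}
\label{lem:lines}
Let\/ $\cF$ be a\/ $w$-shallow family of rectangles with\/ $\omega(\cF)\leq k$.
If there are\/ $m$ axis-parallel lines such that every rectangle in\/ $\cF$ meets one of them, then\/ $\chi(\cF)=O(wk^2\log k\cdot\log(m+1))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Consider a subfamily with label $w$ given by Lemma \ref{lem:reduction}.
By Lemmas \ref{lem:narrow} and \ref{lem:decomposition}, it splits into $O(k\log\log n)$ parts whose components have width $O(k)$ or are dominated by $O(k^3)$ rectangles.
A component of the first kind needs $O(k)$ colors.
A rectangle that overlaps $P$ meets a side of $P$, so Lemma \ref{lem:lines} applies to a component of the second kind with $m=O(k^3)$ and colors it with $O(wk^2\log^2k)$ colors.
Hence the subfamily has chromatic number $O(wk^3\log^2k\cdot\log\log n)$.
There are $O(k/w)$ subfamilies with label $w$, and there are $O(\log k)$ labels.
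\end{proof}

For pseudo-circles, the following result takes the place of Lemma \ref{lem:lines}.

\begin{theorem}[Rok, Walczak \cite{RW19}]
\label{thm:outerstring}
For every\/ $k$, there is\/ $c_k$ with the following property.
If a family of curves lies in a closed disc, each curve has an endpoint on the boundary of the disc, and the intersection graph of the family has clique number at most\/ $k$, then this graph has chromatic number at most\/ $c_k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
The graph in question is the overlap graph of the corresponding pseudo-discs.
A fixed pseudo-circle splits each of its neighbors into an inner arc and an outer arc.
On the sphere, the arcs of either kind lie in a disc and end on its boundary.
By Theorem \ref{thm:outerstring}, the neighbors can therefore be properly colored with $c_k^2$ pairs of colors.
Lemmas \ref{lem:narrow} and \ref{lem:decomposition} now give a proper coloring with $O(k^4c_k^2\log\log n)$ colors.
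\end{proof}

Section \ref{sec:game} contains the proof of Theorem \ref{thm:lower} and is independent of the rest.
Lemma \ref{lem:decomposition} is proved in Section \ref{sec:decomposition}, Lemma \ref{lem:narrow} in Section \ref{sec:narrow}, and Lemmas \ref{lem:reduction} and \ref{lem:lines} in Section \ref{sec:shallow}.

\section{Forcing many colors on-line}
\label{sec:game}

As in \cite{KPW15,KW17,PKK+13}, we obtain the rectangles from a strategy in an on-line game.
Presenter reveals closed intervals with pairwise distinct endpoints, one at a time.
An interval $J$ and an earlier interval $I$ are in \emph{conflict} if $J\cap I\neq\emptyset$ and $J\not\subseteq I$.
In this section, a \emph{clique} of intervals is a set of pairwise conflicting intervals.
Algorithm has $K$ colors and must color each interval as soon as it appears, giving distinct colors to conflicting intervals.
If it cannot do so, it loses and the game ends.
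In the three lemmas below, the bounds on the number of intervals and on the size of cliques hold at all times, and the remaining assertions hold at the end unless Algorithm has lost.

A \emph{window} is a pair $(A,B)$ of non-empty open intervals with $A$ entirely to the left of $B$.
Presenter plays \emph{in} this window if all left endpoints are chosen in $A$ and all right endpoints in $B$.
We first force quadratically many colors in a window.
This is a form of Felsner's lower bound for on-line chain partitions of up-growing orders \cite{Fel97}, whose two-dimensional version is due to Bosek et al.\ \cite{BFK+12}.
We give a short proof with a weaker constant, which also bounds the number of moves.

\begin{lemma}
\label{lem:rainbow}
For every\/ $q\geq 1$, Presenter can play at most\/ $(2K+2)^{q-1}$ intervals in any given window, with no clique larger than\/ $q$, so that the\/ $q$ intervals with the smallest right endpoints are pairwise non-conflicting and have distinct colors.
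\end{lemma}

\begin{proof}
One interval suffices for $q=1$.
Suppose that we have a strategy for $q$.
Let $(A,B)$ be a window, and fix $a\in A$.
The strategy for $q+1$ proceeds in phases.
In phase $j$, Presenter first plays the strategy for $q$ in a window $(A_j,B_j)$ such that
\begin{itemize}
\item $A_j\subseteq A$ lies to the left of $a$ and to the right of all earlier left endpoints smaller than $a$,
\item $B_j\subseteq B$ lies to the left of all earlier right endpoints.
\end{itemize}
Let $\cP_j$ be the resulting family, and let $\cD_j$ consist of its $q$ members with the smallest right endpoints.
Presenter then plays an interval $Z_j$ in $(A,B)$ that starts to the right of $a$ and lies inside all intervals played so far.

If the color of $Z_j$ does not occur on $\cD_j$, then Presenter stops, and $\cD_j\cup\{Z_j\}$ is as required.
Otherwise, the color of $Z_j$ differs from the colors of $Z_1,\ldots,Z_{j-1}$, because these intervals are in conflict with every member of $\cP_j$.
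Hence there are at most $K+1$ phases, each with at most $2(2K+2)^{q-1}$ moves.
No two of the $Z_j$ are in conflict, and neither are members of $\cP_i$ and $\cP_j$ for $i\neq j$.
So no clique is larger than $q+1$.
\end{proof}

From now on, fix $q\geq 1$ and let $N=q(2K+2)^{q-1}$.

\begin{lemma}
\label{lem:window}
Presenter can play at most\/ $N$ intervals in any given window, with no clique larger than\/ $2q$, so that they receive at least\/ $q^2$ colors.
\end{lemma}

\begin{proof}
Presenter plays the strategy of Lemma \ref{lem:rainbow} $q$ times.
Suppose that the $j$th run takes place in a window $(A_j,B_j)$ and produces a family $\cP_j$, and let $\cD_j$ consist of the $q$ members of $\cP_j$ with the smallest right endpoints.
Choose $A_{j+1}\subseteq A_j$ to the right of all left endpoints of $\cP_j$.
Choose $B_{j+1}\subseteq B_j$ to the right of the right endpoints of $\cD_j$ and to the left of those of $\cP_j\setminus\cD_j$.
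Then every later interval is in conflict with all members of $\cD_j$ and lies inside all members of $\cP_j\setminus\cD_j$.
Thus $\cD_1\cup\cdots\cup\cD_q$ receives $q^2$ colors.
A clique has at most one member in each $\cD_j$ and meets at most one of the families $\cP_j\setminus\cD_j$, so its size is at most $2q$.
\end{proof}

Next, we substitute this strategy for a single move in the doubling strategy of Bean \cite{Bea76} and Pawlik et al.\ \cite{PKK+13}.
A substitution of this kind is used for subtree overlap graphs in \cite{KW17}.

\begin{lemma}
\label{lem:doubling}
For every\/ $s\geq 1$, Presenter can play at most\/ $(2^s-1)N$ intervals inside any given open interval, with no clique larger than\/ $4q$, so that some point\/ $p$ has the following properties:
\begin{conditions}{P}
\item $p$ is not an endpoint and lies to the right of all left endpoints;
\item the intervals containing\/ $p$ have no clique larger than\/ $2q$ and receive at least\/ $sq^2/2$ colors.
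\end{conditions}
\end{lemma}

\begin{proof}
For $s=1$, apply Lemma \ref{lem:window}.
To pass from $s$ to $s+1$, play the strategy for $s$, obtaining a point $p$.
Let $\cA$ be the family of intervals containing $p$, and let $e$ be the smallest of their right endpoints.
Play the strategy for $s$ again inside $(p,e)$, obtaining a point $p'$, and let $\cA'$ be the family of intervals of this second run that contain $p'$.
Any interval played inside $(p,e)$ is contained in all members of $\cA$ and is disjoint from the other intervals of the first run, so it has no conflicts with the first run.

Let $\alpha$ and $\alpha'$ be the sets of colors on $\cA$ and $\cA'$.
If $|\alpha\cup\alpha'|\geq(s+1)q^2/2$, then the point $p'$ is as required.
Otherwise, $|\alpha\setminus\alpha'|<q^2/2$.
In that case, let $e'$ and $f'$ be the smallest and the largest right endpoints in $\cA'$, and use Lemma \ref{lem:window} to play a family $\cZ$ in the window $((p',e'),(f',e))$.
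Among the intervals of the two runs, each member of $\cZ$ is in conflict with exactly those in $\cA'$.
Hence any new clique lies in $\cA'\cup\cZ$ and has size at most $4q$.
Moreover, no color of $\alpha'$ occurs on $\cZ$, so more than $q^2/2$ of the colors on $\cZ$ lie outside $\alpha$.
A point just to the right of $f'$ is contained in exactly the members of $\cA\cup\cZ$, and it is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q=\lfloor k/4\rfloor$, $s=\lfloor\frac12\log\log n\rfloor$ and $K=\lceil sq^2/2\rceil-1$.
Against the strategy of Lemma \ref{lem:doubling}, Algorithm loses within $M=2^sN$ moves.
Consider all sequences $\sigma$ of legal answers of Algorithm after which the strategy presents another interval $I(\sigma)$, including the empty sequence.
Choose closed intervals $Y(\sigma)$ so that $Y(\sigma')$ lies in the interior of $Y(\sigma)$ when $\sigma'$ properly extends $\sigma$, and the two are disjoint when neither sequence extends the other.
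Let $R(\sigma)=I(\sigma)\times Y(\sigma)$.

Two of these rectangles overlap if and only if one sequence extends the other and the two presented intervals are in conflict.
Hence the overlap graph has clique number at most $4q\leq k$.
If it had a proper $K$-coloring, then Algorithm could answer $I(\sigma)$ with the color of $R(\sigma)$ and would never lose.
So the chromatic number is at least $sq^2/2=\Omega(k^2\log\log n)$.
The number of rectangles is at most $(K+1)^M$, and
\[
\log\log\bigl((K+1)^M\bigr)=s+O(k\log(ks))\leq\log\log n
\]
provided that $C$ is large enough.
Adding isolated rectangles brings their number to exactly $n$.
\end{proof}

\section{Decomposing narrow families of sets}
\label{sec:decomposition}

In this section, $\cF$ is a $d$-narrow family of at most $n$ sets, and $D=11d$.

A graph of bounded degeneracy is exhausted in $O(\log n)$ rounds if each round removes all vertices of small degree; see, for instance, \cite{BE10}.
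We need an analogue in which both the degree and the number of vertices are replaced by width.
The proof uses random sampling in the manner of Clarkson and Shor \cite{CS89}.
Call a set $F\in\cG$ \emph{heavy} in a subfamily $\cG\subseteq\cF$ if the members of $\cG$ meeting $F$ have width greater than $D$.

\begin{lemma}
\label{lem:heavy}
For every\/ $\cG\subseteq\cF$, the width of the family of sets heavy in\/ $\cG$ is at most half the width of\/ $\cG$.
\end{lemma}

\begin{proof}
By repeated use of narrowness, order $\cG$ so that for each $F\in\cG$, the members of $\cG$ that meet $F$ and do not precede $F$ have width at most $d$.
Let $\cA$ be an antichain of heavy sets.
For each $A\in\cA$, there is an antichain $\cX_A\subseteq\cG$ of $10d$ sets that meet $A$ and precede $A$.
Also, every set in $\cG$ meets at most $d$ members of $\cA$ that come after it.

Form $\cA'\subseteq\cA$ by taking each member independently with probability $1/(2d)$.
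For $A\in\cA'$, let $\cX'_A$ consist of those $X\in\cX_A$ for which $A$ is the only member of $\cA'$ that meets $X$ and comes after $X$.
Given that $A\in\cA'$, each member of $\cX_A$ belongs to $\cX'_A$ with probability at least $1/2$.
By linearity of expectation, we can fix $\cA'$ so that
\[
\sum_{A\in\cA'}\bigl(|\cX'_A|-d\bigr)\geq\frac{|\cA|}{2d}\,(5d-d)=2|\cA|.
\]

We build an antichain $\cY\subseteq\cG$, initially empty, by processing the members of $\cA'$ from the last to the first.
To process $A$, delete from $\cY$ the sets that meet $A$ and do not precede $A$, of which there are at most $d$, and then add $\cX'_A$.
We check that any $X\in\cX'_A$ is distinct from and incomparable with any set $Y$ that survived the deletion.
We have $Y\in\cX'_{A'}$ for some $A'\in\cA'$ that comes after $A$.
If $Y\subseteq X$, then $X$ meets and precedes both $A$ and $A'$, contrary to $X\in\cX'_A$.
If $X\subseteq Y$, then $Y$ meets $A$, so it precedes $A$, as it was not deleted.
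This contradicts $Y\in\cX'_{A'}$.
Thus $\cY$ remains an antichain, and its final size is at least $2|\cA|$.
\end{proof}

\begin{lemma}
\label{lem:time}
There is a function\/ $\tau\colon\cF\to\{0,\ldots,\lfloor\log n\rfloor\}$ such that
\begin{conditions}{T}
\item\label{T:monotone} if\/ $F\subseteq F'$, then\/ $\tau(F)\geq\tau(F')$;
\item\label{T:width} for each\/ $F\in\cF$, the family\/ $\cN(F)=\{X\in\cF\colon X\cap F\neq\emptyset,\ \tau(X)\leq\tau(F)\}$ has width at most\/~$D$.
\end{conditions}
\end{lemma}

\begin{proof}
Let $\cG_0=\cF$, and let $\cG_{j+1}$ consist of the sets heavy in $\cG_j$.
By Lemma \ref{lem:heavy}, $\cG_j$ is empty for $j>\log n$.
Put $\tau(F)=\lfloor\log n\rfloor-j$ for $F\in\cG_j\setminus\cG_{j+1}$.
Then \ref{T:width} says that $F$ is not heavy in $\cG_j$.
By induction on $j$, a member of $\cF$ that contains a member of $\cG_j$ belongs to $\cG_j$, which gives \ref{T:monotone}.
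\end{proof}

Fix such a function $\tau$.
For $i\geq 0$, partition $\cF$ into \emph{$i$-blocks} according to the value of $\lfloor\tau(F)/2^i\rfloor$, and order the $i$-blocks by this value.
Let $\cO_i(F)$ be the family of sets that overlap $F$ and lie in $i$-blocks earlier than that of $F$.
Clearly, $\cO_i(F)\subseteq\cN(F)$.
Furthermore,
\begin{equation}
\label{eq:inherit}
\cO_i(F)\subseteq\cO_i(L)\quad\text{whenever $F\subseteq L$ and $F$ and $L$ lie in the same $i$-block.}
\end{equation}
Indeed, a set in $\cO_i(F)$ meets $L$, it does not contain $L$ because it does not contain $F$, and it is not contained in $L$ by \ref{T:monotone}.

For each $i$ separately, we now partition the $i$-blocks into \emph{$i$-cells}, going through the blocks in order.
Suppose that this has been done for all $i$-blocks earlier than $\cB$.
A set $F\in\cB$ is \emph{$i$-calm} if $\cO_i(F)$ has members in at most $2D+1$ different $i$-cells.
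By \eqref{eq:inherit}, a member of $\cB$ contained in an $i$-calm member of $\cB$ is $i$-calm.
The \emph{leaders} of $\cB$ are its inclusion-maximal $i$-calm members.
List them in a non-decreasing order of $\tau$.
The \emph{cell of a leader} $L$ consists of those $F\in\cB$ for which $L$ is the first leader of $\cB$ containing $F$.
These cells partition the $i$-calm members of $\cB$.
The other members of $\cB$, if any, form one more $i$-cell, which has no leader.

\begin{lemma}
\label{lem:cells}
For every\/ $i\geq 0$, the\/ $i$-cells have the following properties.
\begin{conditions}{C}
\item\label{C:few} If\/ $\cB$ is an\/ $i$-block earlier than that of\/ $F$, then the members of\/ $\cB$ meeting\/ $F$ lie in at most\/ $D+1$ cells.
\item\label{C:convex} If\/ $F_1\subseteq F_2\subseteq F_3$ are members of\/ $\cF$, and\/ $F_1$ and\/ $F_3$ lie in the same cell, then\/ $F_2$ lies in that cell.
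\item\label{C:color} The cells with leaders can be colored with\/ $3D+1$ colors so that no two sets from distinct cells of the same color overlap.
\end{conditions}
\end{lemma}

\begin{proof}
If a set meets $F$, then so does the leader of its cell.
The leaders of $\cB$ meeting $F$ form an antichain in $\cN(F)$, so there are at most $D$ of them.
Allowing for the cell without a leader, we get \ref{C:few}.

In \ref{C:convex}, the three sets lie in the same block by \ref{T:monotone}.
If $F_1$ is not $i$-calm, then neither is $F_2$.
If the cell of $F_1$ and $F_3$ has a leader $L$, then $F_2\subseteq F_3\subseteq L$, and no earlier leader of the block contains $F_2$, since it would contain $F_1$.

For \ref{C:color}, color the cells greedily, block by block and in the order of the leaders within each block.
Call two cells adjacent if a member of one overlaps a member of the other.
Since a leader $L$ is $i$-calm, \eqref{eq:inherit} shows that its cell is adjacent to at most $2D+1$ cells of earlier blocks.
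The leaders of the adjacent earlier cells of the same block form, together with $L$, an antichain in $\cN(L)$, so there are at most $D-1$ of them.
Hence at most $3D$ colors are forbidden for the cell of $L$.
\end{proof}

Let the \emph{level} of $F$ be the least $i$ for which $F$ is $i$-calm.
When $2^i>\log n$, there is only one $i$-block and every set is $i$-calm.
So the levels are well defined, and there are $O(\log\log n)$ of them.

\begin{lemma}
\label{lem:dominated}
For\/ $i\geq 1$, the sets of level\/ $i$ in any\/ $i$-cell are dominated by at most\/ $12D^3$ members of\/ $\cF$.
\end{lemma}

\begin{proof}
We may assume that the cell has a leader $L$.
By \ref{T:width}, we can partition $\cO_i(L)$ into at most $D$ chains.
For each of these chains and each $(i-1)$-cell having a member on it, take the smallest such member.
Let $\cP$ be the family of all sets taken.
As $L$ is $i$-calm, $\cO_i(L)$ is spread over at most $2D+1$ different $i$-blocks, and hence over at most $4D+2$ different $(i-1)$-blocks, all earlier than that of $L$.
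By \ref{C:few},
\[
|\cP|\leq D(4D+2)(D+1)\leq 12D^3.
\]

Let $F$ be a set of level $i$ in the cell of $L$.
It is not $(i-1)$-calm, so $\cO_{i-1}(F)$ has members in at least $2D+2$ different $(i-1)$-cells.
The family $\cO_{i-1}(F)\setminus\cO_i(F)$ is empty or lies in a single $(i-1)$-block earlier than that of $F$, so it accounts for at most $D+1$ of these cells, by \ref{C:few}.
Therefore, $\cO_i(F)$ has members in at least $D+1$ different $(i-1)$-cells.
By \eqref{eq:inherit}, one of our chains contains two sets $X,Y\in\cO_i(F)$ from different $(i-1)$-cells, say with $X\subseteq Y$.

Let $P\in\cP$ be the set taken for this chain and the $(i-1)$-cell of $Y$.
Then $P\subseteq Y$, and \ref{C:convex} rules out $P\subseteq X$, so $X\subseteq P\subseteq Y$.
Since $X$ overlaps $F$, the set $P$ meets $F$ and is not contained in $F$.
Since $Y$ does not contain $F$, neither does $P$.
Thus $P$ overlaps $F$.
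\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomposition}]
Classify each set by its level $i$ and by the color that \ref{C:color} gives to its $i$-cell.
This yields $O(d\log\log n)$ subfamilies.
Each component of each subfamily consists of sets of the same level $i$ from a single $i$-cell, with a leader $L$.
If $i=0$, then all these sets are contained in $L$ and have the same value of $\tau$ as $L$, so the component lies in $\cN(L)$ and has width at most $D$.
If $i\geq 1$, then Lemma \ref{lem:dominated} applies.
\end{proof}

\section{Narrow families of rectangles and pseudo-discs}
\label{sec:narrow}

For pseudo-discs, Lemma \ref{lem:narrow} will follow from two known results.

\begin{theorem}[Pinchasi \cite{Pin14}]
\label{thm:pinchasi}
Every non-empty family of pseudo-discs has a member that meets at most\/ $156$ pairwise disjoint members of the family.
\end{theorem}

\begin{theorem}[Sharir \cite{Sha91}]
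\label{thm:sharir}
In a family of\/ $m$ pseudo-discs, the number of crossing points of boundaries that lie in at most\/ $k$ of the pseudo-discs is\/ $O(km)$.
\end{theorem}

A pinned family may contain crossing rectangles, so it need not be a family of pseudo-discs.
We prove the analogue of Theorem \ref{thm:pinchasi} directly, starting, as Pinchasi does, from a largest disjoint subfamily.
Call the four corners and the pin of a rectangle its \emph{marks}.
Of any two intersecting rectangles in a pinned family, one contains a mark of the other.

\begin{lemma}
\label{lem:small}
Every non-empty pinned family of rectangles\/ $\cG$ has a member that meets at most\/ $1605$ pairwise disjoint members of\/ $\cG$.
\end{lemma}

\begin{proof}
Let $\cB$ be a largest subfamily of pairwise disjoint rectangles, and let $m=|\cB|$.
For each $B\in\cB$, let $\cX_B$ be a largest family of pairwise disjoint members of $\cG$ meeting $B$.
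It suffices to show that there are at most $1605m$ pairs $(B,X)$ with $B\in\cB$ and $X\in\cX_B$.
We will use the following observation: for any $X\in\cG$, at most five members of $\cB$ meet $X$ without having a mark in $X$, because each of them contains a mark of $X$.

There are at most $5m$ pairs in which $X$ contains a mark of $B$.
In every other pair, $X$ meets $B$ and contains no corner of $B$, so $y(X)\subseteq y(B)$ or $x(X)\subseteq x(B)$.
By symmetry, it is enough to show that at most $800m$ of these other pairs satisfy $y(X)\subseteq y(B)$.
We distinguish two cases.

Suppose first that $X$ contains a mark of some member of $\cB$.
Among such marks, let $p$ be nearest to $B$, and let $B_p\neq B$ be the member of $\cB$ that it belongs to.
The shortest segment from $p$ to $B$ is horizontal and lies in $X$.
If a rectangle $B'\in\cB\setminus\{B,B_p\}$ meets this segment, then it contains neither end of it, so a mark of $B'$ in $X$ would be nearer to $B$ than $p$ is.
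Hence $B'$ has no mark in $X$, and neither has $B$.
By the observation, $B$ is among the first five members of $\cB\setminus\{B_p\}$ met by one of the two horizontal rays from $p$.
There are at most $5m$ choices of $p$ and then at most $10$ choices of $B$, and these determine $X$.
So this case covers at most $50m$ pairs.

Suppose now that $X$ contains no mark of any member of $\cB$.
Let $\cT(X)$ be the family of members of $\cB$ meeting $X$.
By the observation, $|\cT(X)|\leq 5$.
Each $B'\in\cT(X)\setminus\{B\}$ satisfies $y(X)\subseteq y(B')$, since the alternative $x(X)\subseteq x(B')$ would make $B'$ meet $B$.
Thus $\cT(X)$ is a run of at most five consecutive terms in the left-to-right list of the members of $\cB$ meeting some horizontal line.
As a horizontal line sweeps the plane, this list undergoes $2m$ insertions and deletions, each creating at most $15$ new runs of length at most five.
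So there are at most $30m$ possibilities for $\cT(X)$.
For a fixed run $\cT$ and a fixed $B\in\cT$, at most $|\cT|$ rectangles $X\in\cX_B$ have $\cT(X)=\cT$, as otherwise we could enlarge $\cB$ by putting them in place of $\cT$.
So this case covers at most $30m\cdot 5\cdot 5=750m$ pairs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:narrow}]
An antichain of size $m$ in $\cF$ covers each point at most $k$ times.
It therefore has $O(km)$ intersecting pairs.
For rectangles, this is because each of the at most $5m$ marks lies in at most $k$ members, and for pseudo-discs, it follows from Theorem \ref{thm:sharir}.
Consequently, the intersection graph of any antichain in $\cF$ is $O(k)$-degenerate, and the antichain splits into $O(k)$ families of pairwise disjoint sets.
Given a non-empty $\cG\subseteq\cF$, choose $F\in\cG$ by Lemma \ref{lem:small} or Theorem \ref{thm:pinchasi}.
Every antichain of members of $\cG$ meeting $F$ then has size $O(k)$.
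\end{proof}

\section{Reduction to pinned shallow families of rectangles}
\label{sec:shallow}

We first show how shallowness saves colors.

\begin{theorem}[Davies \cite{Dav22}]
\label{thm:davies}
Every overlap graph of intervals with clique number at most\/ $k$ has chromatic number\/ $O(k\log k)$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
Suppose first that all rectangles meet one vertical line $V$.
For $R\in\cF$, let $a(R)$ and $b(R)$ be the maximum lengths of a left fan and of a right fan on $V$ that start at $R$ and lie in $\cF$.
Both numbers are less than $k$, and one of them is less than $w$, so the pair $(a(R),b(R))$ takes at most $2wk$ values.
Let $R$ and $S$ have the same pair, and suppose that $y(S)\subsetneq y(R)$.
Then $\ell(S)>\ell(R)$, since otherwise $R$ could be prepended to any left fan starting at $S$.
Similarly, $r(S)<r(R)$, so $S\subseteq R$.
It follows that two rectangles with the same pair overlap if and only if their projections on the vertical axis overlap.
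Theorem \ref{thm:davies} gives $\chi(\cF)=O(wk^2\log k)$.

If there are $m$ vertical lines, color the rectangles meeting the median line in this way.
Treat the rectangles on its two sides recursively, with a common set of new colors.
The recursion has depth $O(\log(m+1))$.
Horizontal lines are handled symmetrically, with separate colors.
\end{proof}

It remains to prove Lemma \ref{lem:reduction}.
The plan comes from the work of Chalermsook and Walczak \cite{CW21} on rectangle intersection graphs: sort the rectangles by the size of a clique that they cross, and show that crossings between suitable rectangles of similar rank are confined to a few points.
For overlap graphs, we use a different rank, and fans determine which rectangles are suitable.

Fix a family of rectangles $\cF$ with $\omega(\cF)\leq k$.
Say that $R$ \emph{cuts $S$ horizontally} if $y(R)\subsetneq y(S)$ and $x(R)$ contains an endpoint of $x(S)$.
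In this case, $R$ and $S$ overlap.
Let $\kappa_h(R)$ be the maximum size of a clique in $\cF$ all of whose members are cut by $R$ horizontally.
Define $\kappa_v(R)$ in the same way with the axes exchanged, and let
\[
\kappa(R)=\kappa_h(R)-\kappa_v(R).
\]
Then $-k<\kappa(R)<k$, and exchanging the axes changes the sign of $\kappa$.

\begin{lemma}
\label{lem:gap}
Let\/ $w\geq 0$, and let\/ $R_0,\ldots,R_w\in\cF$ be a left or right fan all of whose members cross a rectangle\/ $S\in\cF$ horizontally.
Then\/ $\kappa(R_w)>\kappa(S)+w$.
\end{lemma}

\begin{proof}
Let $\cQ$ be a clique of $\kappa_h(S)$ rectangles cut by $S$ horizontally.
Each $R_j$ cuts $S$ and all members of $\cQ$ horizontally.
Hence $\cQ\cup\{S,R_0,\ldots,R_{w-1}\}$ is a clique of size $\kappa_h(S)+w+1$.
By the definition of a fan, $R_w$ also cuts $R_0,\ldots,R_{w-1}$ horizontally, so $\kappa_h(R_w)\geq\kappa_h(S)+w+1$.
On the other hand, $S$ crosses $R_w$ vertically, so it cuts vertically every rectangle that $R_w$ cuts vertically.
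Thus $\kappa_v(S)\geq\kappa_v(R_w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
For each $w\in\{1,2,4,\ldots\}$, partition $\cF$ into \emph{$w$-bands} according to the value of $\lfloor\kappa(R)/w\rfloor$.
Every $w$-band is contained in a $2w$-band, and there are $O(k/w)$ different $w$-bands when $w\leq k$.
Let $w(R)$ be the largest power of two $w$ such that $R$ is $w$-deep in its $w$-band, and let $w(R)=0$ if there is none.
Since fans are cliques, $w(R)<k$.

Group the rectangles with $w(R)=0$ by their $1$-bands.
This gives $O(k)$ subfamilies, all $1$-shallow and hence $2$-shallow.
By Lemma \ref{lem:gap} with $w=0$, they contain no crossing pairs, so they are pinned.
Give them label $1$.

Now let $w\geq 1$, and let $\cB$ be a $w$-band.
The rectangles $R\in\cB$ with $w(R)=w$ form a $2w$-shallow family, because none of them is $2w$-deep in the $2w$-band containing $\cB$.
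Split them into two subfamilies with label $w$: those that are horizontally $w$-deep in $\cB$, and the others, which are vertically $w$-deep in $\cB$.
We show that the first subfamily is pinned; the second is symmetric.

For each $R$ in the first subfamily, take a vertical line $V$ such that $\cB$ contains a left fan and a right fan on $V$ of length $w$ starting at $R$.
Choose any point of $R\cap V$ as the pin of $R$.
Suppose that $R$ crosses some $S\in\cB$ horizontally.
If $S$ lay entirely to the left of $V$, then all members of the left fan $R=R_0,\ldots,R_w$ would cross $S$ horizontally.
Lemma \ref{lem:gap} would give $\kappa(R_w)>\kappa(S)+w$, which is impossible within a $w$-band.
The right fan shows in the same way that $S$ does not lie entirely to the right of $V$.
Hence $S$ meets $V$.
As $y(R)\subseteq y(S)$, it contains the pin of $R$.
\end{proof}

\section{Problems}

The main question left open is the exponent of the clique number.

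\begin{problem}
Can every overlap graph of $n$ axis-parallel rectangles with clique number at most $k$ be properly colored with $k^{2+o(1)}\log\log n$ colors?
\end{problem}

In the proof of Theorem \ref{thm:circles}, every step apart from Theorem \ref{thm:outerstring} is polynomial in $k$.
A positive answer to the next question would therefore give the bound $k^{O(1)}\log\log n$ for pseudo-circles as well.

\begin{problem}
In a family of pseudo-circles whose intersection graph has clique number at most $k$, can the members crossing a fixed member be properly colored with $k^{O(1)}$ colors?
\end{problem}

\end{document}
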